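\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title[Preimage fields and a dynamical isogeny theorem]{Iterated preimage fields, wild ramification,\\ and a dynamical isogeny theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and let $f\in K[x]$ be a postcritically infinite polynomial with good, inseparable reduction at some prime. We show that if the field generated by the iterated $f$-preimages of $a$ lies in the field generated by the iterated preimages of $b$ under a rational function $g$, then $(a,b)$ lies on a non-fibral curve invariant under a pair of iterates of $f$ and $g$. The same holds for containment in a compositum of several such fields. As an application, we determine the containments among the preimage fields of postcritically infinite polynomials $x^d+c$, with $c$ integral, at non-periodic basepoints. The results are unconditional and assume nothing about the size of the Galois groups.
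\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a number field, let $\phi\in K(x)$ have degree at least two, and let $b\in\PP^1(K)$. Adjoining the solutions of $\phi^n(x)=b$ for all $n$ gives a Galois extension $K_\infty(\phi,b)$ of $K$, and we ask how much of the pair $(\phi,b)$ this field remembers. The model is Faltings' isogeny theorem \cite{Faltings}, which implies that two elliptic curves without complex multiplication that have the same field of $\ell$-power torsion are isogenous over $\Kb$. In dynamics, the graph of an isogeny is replaced by an invariant curve.

\begin{definition}
The pairs $(f,a)$ and $(g,b)$ are \emph{related} if there are integers $\ell,\ell'\geq1$ and an irreducible curve $C\subset\PP^1\times\PP^1$ over $\Kb$, dominating both factors, such that $(a,b)\in C$ and $(f^\ell,g^{\ell'})(C)=C$.
\end{definition}

Pushing $C$ forward, we see that related pairs remain related when $a$ is replaced by $f(a)$ or $b$ by $g(b)$.

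One expects unrelated pairs to generate nearly disjoint fields. Over function fields of characteristic zero, Bridy, Doyle, Ghioca, Hsia and Tucker proved this for non-isotrivial unicritical polynomials of prime power degree \cite{BDGHT,BDGHT2}. Over number fields, the closest work is that of Peng and Tucker \cite{PT}. Assuming the $abc$ and Vojta conjectures, they show that polynomials which are not postcritically finite (PCF) have Galois-isomorphic preimage trees only if the pairs are related. Unconditionally, for non-PCF $f=x^d+c$ with $c\in\mathcal{O}_K$ a non-unit and any $g\in K[x]$, they show that either $K_\infty(f,0)\subseteq K_\infty(g,0)$ or $K_\infty(f,0)$ has infinite degree over the intersection. This leaves the problem of deciding when the containment occurs. We show that it forces the pairs to be related, for the following class of maps.

\begin{definition}
A polynomial $f\in K[x]$ of degree $d\geq2$ is \emph{residually inseparable} if there is a finite place $v$ at which its coefficients are integral, its leading coefficient is a unit, and $f'\equiv0\pmod v$. For instance, $x^d+c$ is residually inseparable for all $d\geq2$ and all $c\in\mathcal{O}_K$.
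\end{definition}

For a finite set of primes $S$, let $K_S$ be the maximal extension of $K$ unramified at the finite primes outside $S$, and let $K_S^{\ab}$ be the maximal abelian extension of $K_S$. Every finite extension of $K$ lies in some $K_S$.

\begin{thm}\label{thm:main}
Let $f\in K[x]$ be residually inseparable and not PCF, and let $a\in K$. Let $g_1,\dots,g_r\in K(x)$ have degree at least two, and let $b_1,\dots,b_r\in\PP^1(K)$. If
\begin{equation}\label{contain}
K_\infty(f,a)\subseteq K_S^{\ab}\cdot K_\infty(g_1,b_1)\cdots K_\infty(g_r,b_r)
\end{equation}
for some finite $S$, then for some $i$ the map $g_i$ is not PCF and $(f,a)$ is related to $(g_i,b_i)$.
\end{thm}

Isomorphic trees generate equal fields, so for these $f$ the conjectures can in particular be removed from \cite[Theorem 0.3]{PT}. However, (\ref{contain}) is a much weaker hypothesis than an isomorphism of trees, since it supplies no correspondence between preimages. For unicritical polynomials we obtain an exact criterion.

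\begin{thm}\label{thm:uni}
Let $f=x^d+c$ and $g=x^{d'}+c'$ be in $K[x]$, with $d,d'\geq2$. Suppose that $f$ is not PCF and that $c$ is integral at some prime dividing $d$. Let $a,b\in K$, with $a$ not periodic for $f$ and $a\neq c$. Then the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $K_\infty(f,a)$ lies in a finite extension of $K_\infty(g,b)$.
\item[\textup{(2)}] $d'=d$, $c'=\zeta c$ and $b=\zeta f^j(a)$ for some $j\geq0$ and some $\zeta$ with $\zeta^{d-1}=1$.
\end{enumerate}
\end{thm}

The condition $a\neq c$ loses nothing, since $K_\infty(f,c)=K_\infty(f,0)$. For example, an integer $c\notin\{0,-1,-2\}$ is determined by the splitting field over $\mathbb{Q}$ of the iterates of $x^2+c$, even if this field is known only up to finite extension.

Finally, we bound the overlap between the fields of unrelated pairs. Recall that $(f,a)$ is \emph{eventually stable} if the number of irreducible factors of $f^n(x)-a$ is bounded.

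\begin{thm}\label{thm:int}
Let $f,a,g_i,b_i$ be as in the first two sentences of Theorem \ref{thm:main}. Suppose that $a$ is not periodic, that $(f,a)$ is eventually stable, and that $(f,a)$ is related to no $(g_i,b_i)$. Then there is a finite set $S$ such that
\[K_\infty(f,a)\cap\big(K_\infty(g_1,b_1)\cdots K_\infty(g_r,b_r)\big)\subseteq K_S^{\ab}.\]
\end{thm}

For $x^d+c$ with $0\neq c\in\mathcal{O}_K$, eventual stability is known at every non-periodic $a$ when $d$ is a prime power \cite{JL}, and at $a=0$ when $c$ is not a unit \cite{HJM}. We do not prove that the intersection in Theorem \ref{thm:int} is finite. Nor do we treat $f$ that are PCF or not residually inseparable, so \cite[Question 0.4]{PT} is not answered in general.

The proof of Theorem \ref{thm:main} uses two kinds of ramification. Inertia at a large prime moves only a small part of each preimage tree, and by comparing commutators we find a branch of some $g_i$-tree that is defined over a finite extension of the field of one branch of the $f$-tree. This step follows the idea of Rubin's reconstruction theorem \cite{Rubin,LN}. On the other hand, wild ramification at $v$ makes traces along a branch $v$-adically small, as in the work of Tate \cite{Tate} and Coates and Greenberg \cite{CG}. If the two branches were algebraically independent, this would contradict the equidistribution of small points. For earlier work on wild ramification in iterated extensions see \cite{AHPW,BP}, and for a use of equidistribution at finite places to exclude small points from $K^{\ab}$ see \cite{FP}.

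\section{Wild ramification and small points}
We write $G_K=\Gal(\Kb/K)$ and let $T(\phi,b)$ be the tree whose vertices of level $n$ are the points of $\phi^{-n}(b)$. An \emph{end} is a sequence $\xi=(\beta_n)$ with $\beta_0=b$ and $\phi(\beta_{n+1})=\beta_n$. We set $K(\xi)=\bigcup_nK(\beta_n)$ and let $\partial T(\phi,b)$ be the compact space of ends. Throughout this section:
\begin{itemize}
\item $f\in K[x]$ has degree $d$, is not PCF, and is residually inseparable at $v\mid p$.
\item $\Kb$ is embedded in $\mathbb{C}_v$, and $|\cdot|$ extends the $p$-adic absolute value.
\item $F\subset\mathbb{C}_v$ is the completed maximal unramified extension of $K_v$, and $\ord$ is the valuation on $\mathbb{C}_v$ with $\ord(F^*)=\mathbb{Z}$. We keep $F$ fixed when $K$ is enlarged.
\item $h$ is the Weil height and $\hat h_\phi$ is the canonical height.
\item Proportions of elements of $G_K$ refer to Haar measure.
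\end{itemize}

We use three known theorems. A sequence of points on an irreducible variety is \emph{generic} if each proper subvariety contains only finitely many terms. Given $\phi_1,\dots,\phi_n\in K(x)$ of degree at least two, a sequence in $(\PP^1)^n(\Kb)$ is \emph{small} if $\sum_i\hat h_{\phi_i}(x_i)\to0$ along it. Note that power, Chebyshev and Latt\`es maps are PCF.

\begin{enumerate}
\item[(E)] (Yuan \cite[Theorem 3.1]{Yuan}.) Let $X$ be a geometrically integral projective variety over a finite extension $M'$ of $K$, with a finite morphism to $(\PP^1)^n$. For each $K$-embedding $M'\to\mathbb{C}_v$, the Galois orbits over $M'$ of all generic sequences in $X$ with small image equidistribute to one and the same measure on the Berkovich space of $X$. For $X=\PP^1$ this measure is supported on the Berkovich Julia set, a proper closed subset \cite[Chapter 10]{BR}.
\item[(B)] (Ghioca, Nguyen and Ye \cite[Theorem 1.1]{GNY2}.) Suppose that no $\phi_i$ is PCF, and that the irreducible variety $V\subseteq(\PP^1)^n$ contains a generic small sequence. Then $V$ is a component of a finite intersection of sets $\{(x_i,x_j)\in C_{ij}\}$, where each $C_{ij}$ is a curve that is preperiodic under some $(\phi_i^{\ell_i},\phi_j^{\ell_j})$.
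\item[(D)] (Zieve and M\"uller \cite[Theorem 1.4]{ZM}; see also \cite{Pak}.) If $f^k=A\circ B$ for polynomials $A$ and $B$, then $B=B_0\circ f^j$ with $j\geq0$ and $\deg B_0\leq d^{\log_2(d+2)}\leq d^d$.
\end{enumerate}

Since the residue field of $F$ is algebraically closed, each residue disc of $\PP^1(\mathbb{C}_v)$ contains a point $q\in\PP^1(F)$. We identify that disc with the open unit disc by the coordinate $z_q=x-q$ if $q$ is integral, and by $z_q=1/x-1/q$ otherwise. In the coordinates $z_q$ and $z_{f^k(q)}$, the map $f^k$ is a series in $T\mathcal{O}_F[[T]]$. Its reduction is a series in $T^{p^k}$, whose order is the local degree of the reduction $\bar f^k$ at $\bar q$. In particular, if $e\geq p$ is the local degree of $\bar f$ at $\bar q$, then on the disc of $q$ we have
\begin{equation}\label{contract}
\ord z_{f(q)}(f(u))\geq\min\big\{1+\ord z_q(u),\ e\cdot\ord z_q(u)\big\}.
\end{equation}
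For $u\in\Kb$, let $\delta(u)\in(0,\infty]$ be the maximum of $\ord z_q(u)$ over all $q\in\PP^1(F)$ in the disc of $u$. It is finite exactly when $u\notin F$.

\begin{lemma}\label{lem:base}
For every $a\in K$, the tree $T(f,a)$ has a vertex $u$ that is neither periodic nor postcritical and satisfies $\delta(u)<1$.
\end{lemma}
\begin{proof}
As $f$ is not conjugate to $x^d$, the backward orbit of $a$ is infinite, and so contains a non-periodic point. Each critical orbit meets the tree of that point in a finite set. Hence we may assume that no vertex of $T(f,a)$ is periodic or postcritical.

The map $f$ sends each residue disc onto a residue disc with degree at least two. We may therefore choose ends $(u_n)$ and $(u_n')$ such that $u_1\neq u_1'$ and such that $u_n,u_n'$ share a residue disc for every $n$. If all these points were in $F$, then by (\ref{contract}) the numbers $\ord z_{u_n'}(u_n)$, $n\geq1$, would form a strictly decreasing sequence of positive integers. So $\delta$ is finite at some vertex. Since (\ref{contract}) gives $\delta(u)\leq\max\{\delta(f(u))-1,\ \delta(f(u))/2\}$, any sufficiently deep preimage of that vertex will do.
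\end{proof}

\begin{lemma}\label{lem:trace}
Let $a\in K$ satisfy $\delta(a)<1$, let $M/K$ be finite, and let $\theta>0$. There are integers $k>d$ and $n_0\geq k$ such that, for every end $(\beta_n)$ of $T(f,a)$, all $n\geq n_0$, all $z\in M(\beta_n)$ and all $\sigma\in G_K$,
\[\big|\sigma\Tr_{M(\beta_n)/M(\beta_{n-k})}(z)\big|\leq\theta\cdot\max_{z'}|\sigma z'|,\]
where $z'$ runs over the conjugates of $z$ over $M(\beta_{n-k})$.
\end{lemma}
\begin{proof}
Let $N$ bound the degrees over $F$ of the fields $L=F\cdot\sigma(M)$. The global trace is a sum of local traces, and $\sigma$ permutes the ends. So it suffices to prove that $|\Tr_{L_n/L_{n-k}}(z)|\leq\theta|z|$ for $z\in L_n:=L(\beta_n)$, with $k$ and $n_0$ independent of $L$ and of the end. All finite extensions of $F$ are totally ramified.

Let $e_n$ be the local degree of $\bar f$ at $\bar\beta_n$, and put $E_n=e_1\cdots e_n$. By (\ref{contract}) and induction, $\delta(\beta_n)E_n\leq\delta(a)<1$. By Weierstrass preparation, $[L_n:L_{n-1}]\leq e_n$. Since $m:=\delta(\beta_n)[L_n:F]$ is a positive integer, we obtain
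\begin{equation}\label{degrees}
E_n<[L_n:F]\leq NE_n\qquad\text{and}\qquad m<N.
\end{equation}
Fix $j\geq1$ with $p^j\geq N^2$ and put $\rho=1/(Nd^j)$. We claim that for $n\geq j$ the different of $L_n/L_{n-j}$ has valuation at least $\rho$.

Choose $q$ with $\ord z_q(\beta_n)=\delta(\beta_n)$, and let $\varpi$ be a uniformizer of $L_n$. Write $z_q(\beta_n)=P(\varpi)$ with $P\in\mathcal{O}_F[T]$. Since $\delta(\beta_n)<1$, the reduction of $P$ has order $m$ at $T=0$. Let $\psi$ be the series expressing $f^j$ in the coordinates $z_q$ and $z_{f^j(q)}$, and set
\[H(T)=\psi(P(T))-z_{f^j(q)}(\beta_{n-j})\in\mathcal{O}_{L_{n-j}}[[T]].\]
With $E=E_n/E_{n-j}\leq d^j$, this series has $mE$ zeros in the open unit disc, counted with multiplicity. They include the conjugates of $\varpi$ over $L_{n-j}$, of which there are more than $E/N$ by (\ref{degrees}).

Let $\omega$ be any zero, and write $H(\omega+T)=\sum_{i\geq1}H_iT^i$. The reduction of $\psi\circ P$ is a series in $T^{p^j}$, so $\ord H_i\geq1$ for $i<p^j$. Moreover $H_{mE}$ is a unit and $\rho mE<1$. Hence $\ord H_i+\rho i$ attains its minimum only at indices $i\geq p^j$. By the Newton polygon, at least $p^j$ zeros $\omega'$ satisfy $\ord(\omega'-\omega)\geq\rho$. This equivalence relation therefore divides the zeros into at most $mE/p^j<E/N$ classes, and two distinct conjugates of $\varpi$ lie in the same class. The different is generated by $\prod_{\varpi'\neq\varpi}(\varpi-\varpi')$, so the claim follows.

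By \cite[III, Proposition 7]{Serre} and (\ref{degrees}), we now have
\[\ord\Tr_{L_n/L_{n-j}}(z)\geq\ord z+\rho-[L_{n-j}:F]^{-1}\geq\ord z+\rho-p^{j-n}.\]
For large $n$ the gain is at least $\rho/2$. Taking $k$ to be a large multiple of $j$ and composing traces proves the lemma.
\end{proof}

Next we need monodromy elements that move few preimages. Let $x_1,\dots,x_{d^k}$ be the roots of $f^k(x)=t$ over $\Kb(t)$. Let $Z_k$ be the smooth projective curve with function field $\Kb(x_1,\dots,x_{d^k})$, and let $W_k$ be the Galois group of $Z_k$ over the $t$-line.

\begin{lemma}\label{lem:mono}
There is an integer $s=s(f)$ with the following property for all $k>d$. If $f(x_i)=f(x_j)$, then $x_i$ is carried to $x_j$ by a product of elements of $W_k$, each of which moves at most $s$ roots.
\end{lemma}
\begin{proof}
Let $\gamma$ be a critical point with infinite orbit, and put $\lambda=f^{k-d}(\gamma)$. The cycle lengths of an inertia generator $w\in W_k$ above $\lambda$ are the local degrees of $f^k$ at the points of $f^{-k}(\lambda)$. If such a point $x$ is critical for $f^k$, then $f^i(x)=\gamma'$ is critical for $f$ for some $i<k$, and $f^{k-i}(\gamma')=f^{k-d}(\gamma)$. Since $\gamma$ has infinite orbit, this equation determines $i$ from $\gamma'$, independently of $k$. So $x$ lies in a finite set independent of $k$. The orbit of $x$ is infinite and so meets each critical point at most once, which bounds the local degree of $f^k$ at $x$. Thus $w$ and its conjugates move at most $s$ roots, with $s$ independent of $k$.

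These conjugates generate a normal subgroup of $W_k$, whose orbits form a block system. By L\"uroth's theorem, the blocks are the fibers of $x_i\mapsto B(x_i)$ for a polynomial decomposition $f^k=A\circ B$. Inertia above $\lambda$ fixes every block, so $A$ is unramified above $\lambda$. Hence $B$ and $f^k$ have the same local degree at each point of $f^{-d}(\gamma)$, and this is at least twice the local degree of $f^d$. Counting zeros of $B'$ gives $\deg B-1\geq d^d$. By (D), the polynomial $B$ factors through $f$. Therefore $f(x_i)=f(x_j)$ implies that $x_i$ and $x_j$ lie in one block.
\end{proof}

\begin{proposition}\label{prop:small}
Let $a\in K$ be neither periodic nor postcritical, with $\delta(a)<1$. Let $\xi=(\beta_n)$ be an end of $T(f,a)$, let $M/K$ be finite, and let $g\in K(x)$ be a non-PCF map of degree at least two. Let $y_1,y_2,\dots\in\PP^1(M(\xi))$ be distinct points with $\hat h_g(y_m)\to0$, and let $n_m$ be the least $n$ with $y_m\in\PP^1(M(\beta_n))$. Then $n_m\to\infty$, and some irreducible curve contains $(\beta_{n_m},y_m)$ for infinitely many $m$.
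\end{proposition}
\begin{proof}
The first assertion is Northcott's theorem. Suppose that the second fails.

\smallskip\noindent\emph{Step 1: the constants.} After enlarging $K$ and $M$ and conjugating $g$, we may assume that $\infty$ is outside the Berkovich Julia set of $g$ at $v$, and that no $y_m$ is $\infty$. By (E), there is $R>0$ such that the proportion of $\sigma\in G_K$ with $|\sigma y_m|\leq R$ tends to one.

Take $s$ from Lemma \ref{lem:mono}. Consider sums $\Delta$ of at most $2s$ terms $\pm u^\nu y$, where $u$ is a vertex of $T(f,a)$, $0\leq\nu<s$, and $y$ is a conjugate of some $y_m$. These sums have bounded height. For $\Delta\neq0$ we have $\int_{G_K}\log^+|\sigma\Delta|^{-1}\,d\sigma\leq[K:\mathbb{Q}]\,h(\Delta)$. Hence there is $\epsilon>0$ such that every non-zero sum of this form satisfies
\begin{equation}\label{liouville}
|\sigma\Delta|\geq\epsilon\quad\text{for at least half of all }\sigma\in G_K.
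\end{equation}
Now take $k$ from Lemma \ref{lem:trace} with $\theta=\epsilon/(2^{s+1}R)$, and discard the $m$ with $n_m<n_0$.

\smallskip\noindent\emph{Step 2: a trace and its monodromy translate.} Write $n=n_m$, and choose $Q_m\in Z_k(\Kb)$ above $t=\beta_{n-k}$. As $a$ is not postcritical, the values $x_i(Q_m)$ are the $d^k$ distinct points of $f^{-k}(\beta_{n-k})$. Moreover $f(x_i)$ and $f(x_j)$ agree at $Q_m$ only if they are equal. Let $I$ be the set of $i$ for which $x_i(Q_m)$ is conjugate to $\beta_n$ over $M(\beta_{n-k})$. For $i\in I$ let $y_{m,i}$ be the corresponding conjugate of $y_m$, and put $y_{m,i}=0$ for $i\notin I$.

Since $y_m\notin M(\beta_{n-1})$, there are $i,j\in I$ with $f(x_i)=f(x_j)$ and $y_{m,i}\neq y_{m,j}$. By Lemma \ref{lem:mono}, some $w\in W_k$ moving at most $s$ indices does not preserve the function $i\mapsto y_{m,i}$. By Vandermonde's determinant, there is then $0\leq\nu<s$ such that
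\[\Delta_m:=\sum_{j:\ w(j)\neq j}x_j(Q_m)^\nu\,\big(y_{m,w^{-1}(j)}-y_{m,j}\big)\neq0.\]
Passing to a subsequence, we assume that $I$, $w$ and $\nu$ do not depend on $m$. Let $Q_m'\in Z_k(\Kb)$ be the point above $\beta_{n-k}$ with $x_i(Q_m')=x_{w(i)}(Q_m)$ for all $i$. Put
\[\mathbf{y}_m=(y_{m,i})_{i\in I},\qquad P_m=(Q_m,\mathbf{y}_m),\qquad P_m'=(Q_m',\mathbf{y}_m).\]
Let $Y_i$ denote the coordinates on $(\PP^1)^I$. The function $\Phi=\sum_{i\in I}x_i^\nu Y_i$ on $Z_k\times(\PP^1)^I$ satisfies
\begin{equation}\label{phi}
\Phi(P_m)=\Tr_{M(\beta_n)/M(\beta_{n-k})}(\beta_n^\nu y_m)\qquad\text{and}\qquad\Phi(P_m')-\Phi(P_m)=\Delta_m.
\end{equation}

\smallskip\noindent\emph{Step 3: the two sequences are generic in one variety.} After passing to a further subsequence, the small sequence $(\beta_{n_m-k},\mathbf{y}_m)$ is generic in an irreducible variety $V\subseteq\PP^1\times(\PP^1)^I$. For each $i\in I$, the point $(\beta_{n_m-k},y_{m,i})$ is $K$-conjugate to $(f^k(\beta_{n_m}),y_m)$. So if the projection of $V$ to the coordinates $(t,Y_i)$ were not dominant, the points $(\beta_{n_m},y_m)$ would lie on finitely many curves, contrary to our assumption. By (B), it follows that $V=\PP^1\times V'$ for some $V'$. Hence $(P_m)$ and $(P_m')$ are both generic in the irreducible variety $X=Z_k\times V'$, which is finite over $V$, and they have the same small image.

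\smallskip\noindent\emph{Step 4: equidistribution.} Vertices of level $n$ have absolute value at most $\max(1,|a|)^{1/d^n}$, which is at most $2$ for large $n$. By Step 1, Lemma \ref{lem:trace} and (\ref{phi}), the closed conditions
\[|x_i|\leq2,\quad|Y_i|\leq R\quad(i\in I),\qquad|\Phi|\leq\epsilon/2\]
hold for the $\sigma$-conjugate of $P_m$ for a proportion of $\sigma\in G_K$ tending to one. Choose a number field $M'\supseteq K$ over which $X$ and the $x_i$ are defined, and apply (E) for each $K$-embedding of $M'$. Each limit measure gives full mass to the closed set just described. Therefore the open conditions
\[|x_i|<3,\quad|Y_i|<2R\quad(i\in I),\qquad|\Phi|<\epsilon\]
hold for the $\sigma$-conjugate of $P_m'$ for a proportion of $\sigma$ tending to one. By (\ref{phi}), the proportion of $\sigma$ with $|\sigma\Delta_m|<\epsilon$ tends to one. This contradicts (\ref{liouville}).
\end{proof}

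\section{Inertia groups and the isogeny theorem}
We now use ramification at large primes to produce the points $y_m$. We rely on the following theorem of Bridy, Ingram, Jones, Juul, Levy, Manes, Rubinstein-Salzedo and Silverman \cite{BIJ}.

\begin{enumerate}
\item[(R)] If $\phi$ is PCF, then only finitely many primes ramify in $K_\infty(\phi,b)$. If $\phi$ is not PCF and $b$ has infinite backward orbit, then infinitely many primes ramify.
\end{enumerate}

\begin{definition}
A sequence $(\tau_i)$ in $G_K$ is \emph{inertial} if each $\tau_i$ lies in the inertia group of a prime of $\Kb$, and the residue characteristics of these primes tend to infinity.
\end{definition}

\begin{lemma}\label{lem:supp}
Let $\phi\in K(x)$ have degree $D\geq2$, let $b\in\PP^1(K)$ be non-periodic, and let $(\tau_i)$ be inertial. Then each level of $T(\phi,b)$ is fixed pointwise by $\tau_i$ for large $i$. Moreover, after passing to a subsequence, there is a finite, possibly empty, set $\Xi\subseteq\partial T(\phi,b)$ with this property: for each $j$ and all large $i$, the ends moved by $\tau_i$ and the ends in $\Xi$ pass through the same set of vertices of level $j$.
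\end{lemma}
\begin{proof}
Fix $j$ and reduce modulo the prime attached to $\tau_i$. For large $i$ the map $\phi$ has good, separable reduction, the set $\phi^{-j}(b)$ reduces injectively, and $\bar b$ is not periodic of period at most $j$. In particular, $\tau_i$ fixes level $j$.

Let $u\in\phi^{-j}(b)$. If $\bar u$ is not postcritical for $\bar\phi$, then every $\phi^{-n}(u)$ reduces injectively, so $\tau_i$ fixes all ends through $u$. Otherwise $\bar u=\bar\phi^{\,n-j}(\bar\gamma)$ for a critical point $\bar\gamma$ and some $n>j$ with $\bar\phi^{\,n}(\bar\gamma)=\bar b$. Either $n$ is the first time that $\bar\gamma$ reaches $\bar b$, which determines $u$ from $\bar\gamma$, or $\bar b$ is periodic and was reached more than $j$ steps earlier. In the second case $\bar u$ is the unique point of $\bar\phi^{-j}(\bar b)$ on the cycle of $\bar b$. There are at most $2D-2$ critical points, so the ends moved by $\tau_i$ pass through at most $2D-1$ vertices of level $j$.

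By a diagonal argument, we may assume that for each $j$ this set of vertices is eventually a constant set $A_j$. Each $A_{j+1}$ maps onto $A_j$, and we let $\Xi$ be the inverse limit.
\end{proof}

We call $\Xi$ the \emph{limit support} of $(\tau_i)$, and we use the same term for a finite disjoint union of trees. Three properties are immediate:
\begin{enumerate}
\item[(a)] An end moved by $\tau_i$ for all large $i$ lies in $\Xi$.
\item[(b)] For $\sigma\in G_K$, the inertial sequence $(\sigma\tau_i\sigma^{-1})$ has limit support $\sigma\Xi$.
\item[(c)] If $(\tau_i)$ and $(\tau_i')$ have disjoint limit supports, then there is $i_0$ such that $\tau_i$ and $\tau_j'$ commute on the tree for all $i,j\geq i_0$, since they move disjoint sets of ends.
\end{enumerate}
We also need the compact case of Neumann's separation lemma:
\begin{enumerate}
\item[(d)] Let $H\leq G_K$ be closed and let $\Xi,\Xi'$ be finite sets of ends. If every point of $\Xi$ has infinite $H$-orbit, then $\sigma\Xi\cap\Xi'=\varnothing$ for some $\sigma\in H$.
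\end{enumerate}
Indeed, the remaining $\sigma$ form finitely many cosets of closed subgroups of infinite index, and so have Haar measure zero in $H$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We are free to enlarge $K$ and $S$. By (R), we may absorb the fields of the PCF maps into $K_S$, and so assume that no $g_i$ is PCF. If $b_i$ is periodic, we replace it by the finitely many non-periodic points that $g_i$ maps into its cycle; together with the cycle, their preimages generate the same field. By Lemma \ref{lem:base}, we may replace $a$ by an iterated preimage that is neither periodic nor postcritical and has $\delta(a)<1$. These changes are harmless because relatedness passes to forward images.

Let $X=\partial T(f,a)$ and $Y=\bigsqcup_i\partial T(g_i,b_i)$. For each $N$, the set of points of $X$ moved by an inertia element at some prime of residue characteristic greater than $N$ is open. It is also dense, by (R) applied to $(f,u)$ over $K(u)$ for each vertex $u$. By Baire's theorem, there are $\xi=(\beta_n)\in X$ and an inertial sequence $(\tau_i)$ such that $\tau_i\xi\neq\xi$ for all $i$. Passing to a subsequence, let $\Xi_X\subseteq X$ and $\Xi_Y\subseteq Y$ be its limit supports. Put $H=\Gal(\Kb/K(\xi))$.

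We claim that $\sigma\Xi_Y$ meets $\Xi_Y$ for every $\sigma\in H$. Suppose not, and write $\tau_j'=\sigma\tau_j\sigma^{-1}$. By (b) and (c), the elements $\tau_i$ and $\tau_j'$ commute on $Y$ for all large $i,j$. They also lie in $\Gal(\Kb/K_S)$, and so commute on $K_S^{\ab}$. By (\ref{contain}), they commute on $X$. Now $\tau_j'$ moves $\xi$, because $\sigma$ fixes $\xi$. Hence $\tau_j'$ moves $\tau_i\xi$ for all large $i,j$, and (a) gives $\tau_i\xi\in\sigma\Xi_X$ for all large $i$. However, the points $\tau_i\xi$ differ from $\xi$ and converge to $\xi$, so they cannot lie in a finite set. This proves the claim.

By (d), some $\eta\in\Xi_Y$ has finite $H$-orbit. Say $\eta=(y_m)$ is an end of $T(g,b)$, where $(g,b)$ is one of the $(g_i,b_i)$. Then $K(\xi,\eta)$ is finite over $K(\xi)$, so $K(\eta)\subseteq M(\xi)$ for some number field $M$. The $y_m$ are distinct because $b$ is not periodic, and $\hat h_g(y_m)\to0$. By Proposition \ref{prop:small}, an irreducible curve $C$ contains infinitely many of the small points $(\beta_{n_m},y_m)$. Both coordinates take infinitely many values, so $C$ dominates both factors. By (B), it is preperiodic under some $\Psi=(f^\ell,g^{\ell'})$.

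Choose $e$ such that $\Psi^e(C)$ is periodic, and choose a point $(\beta_{n_m},y_m)\in C$ with $n_m\geq e\ell$ and $m\geq e\ell'$. The curve $(f^{n_m},g^m)(C)$ contains $(a,b)$ and dominates both factors. It is the image of $\Psi^e(C)$ under a finite map commuting with $\Psi$, so it is invariant under a power of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
If (2) holds, then $\zeta=c'/c\in K$ and $g(\zeta x)=\zeta f(x)$. Hence $K_\infty(g,b)=K_\infty(f,f^j(a))$, which contains $K_\infty(f,a)$.

Conversely, assume (1). By Theorem \ref{thm:main}, the map $g$ is not PCF, and $(f,u)$ is related to $(g,b)$ for every vertex $u$ of $T(f,a)$. An invariant curve dominating both factors contains infinitely many points with both coordinates preperiodic. For unicritical polynomials that are not conjugate to power or Chebyshev maps, this forces $d'=d$ and $c'=\zeta c$ with $\zeta^{d-1}=1$; see \cite[Theorem 1.4]{GNY1}. After conjugating, we may assume that $g=f$ and $\zeta=1$. Comparing degrees on an invariant curve then gives $\ell=\ell'$.

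By \cite[Theorem 6.24]{MS}, an $(f,f)$-periodic curve dominating both factors has the form $y=P(x)$ or $x=P(y)$, where the polynomial $P$ commutes with some iterate $f^N$. We check that $P$ is an iterate of $f$. The symmetry group of the complex Julia set of $f$ is the group $\mu_d$ of $d$-th roots of unity, and every polynomial with this Julia set has the form $x^iP_0(x^d)$ \cite{Beardon}. Such a polynomial is not a monomial, so $f$ has the least possible degree among them. It follows from \cite{SS} that $P=\omega f^j$ with $\omega\in\mu_d$ and $j\geq0$. Then $\omega f^{N+j}=P\circ f^N=f^N\circ P=f^{N+j}$, so $\omega=1$.

Thus, for each vertex $u$, one of $u$ and $b$ lies in the forward orbit of the other. Since $a$ is not periodic, only finitely many vertices lie in the forward orbit of $b$. Suppose that $b$ is not in the forward orbit of $a$. Then $b\in f^{-i}(a)$ for some $i\geq1$, and all but finitely many vertices are iterated preimages of $b$. This forces $f^{-i}(a)=\{b\}$. Hence $f^{-1}(a)$ is a single point and $a=c$, a contradiction.
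\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $\Omega$ be the compositum of the $K_\infty(g_i,b_i)$, and put $L=K_\infty(f,a)\cap\Omega$ and $H=\Gal(\Kb/\Omega)$. By eventual stability, $G_K$ has finitely many orbits on $X=\partial T(f,a)$. These orbits are closed, and hence open.

We claim that every $H$-orbit on $X$ is infinite. Otherwise, for some finite Galois extension $M/K$, the normal subgroup $\Gal(\Kb/M\Omega)$ of $G_K$ fixes an end. It then fixes the whole $G_K$-orbit of that end, and so fixes all ends through some vertex $u$. Theorem \ref{thm:main}, applied over $K(u)$, shows that $(f,u)$ is related to some $(g_i,b_i)$. Then so is $(f,a)$, a contradiction.

The group $\Gal(\Kb/K_S)$ is topologically generated by the inertia groups outside $S$. So if $L\not\subseteq K_S^{\ab}$ for all $S$, there are inertial sequences $(\tau_i)$ and $(\tau_i')$ such that $\tau_i$ and $\tau_i'$ never commute on $L$. Pass to a subsequence along which they have limit supports $\Xi,\Xi'\subseteq X$. By the claim and (d), there is $\sigma\in H$ with $\sigma\Xi\cap\Xi'=\varnothing$. By (b) and (c), the elements $\sigma\tau_i\sigma^{-1}$ and $\tau_i'$ commute on $K_\infty(f,a)$ for large $i$. Since $\sigma$ is trivial on the Galois extension $L$, the elements $\tau_i$ and $\tau_i'$ commute on $L$, a contradiction.
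\end{proof}

\begin{remark}
The hypothesis (\ref{contain}) and the notion of relatedness are preserved by finite extension and conjugation. So in Theorem \ref{thm:main} it is enough that some affine conjugate of $f$ be residually inseparable over a finite extension of $K$.
\end{remark}

\begin{remark}
The construction of the ends $\xi$ and $\eta$ in the proof of Theorem \ref{thm:main} makes no use of the place $v$. Therefore, to extend that theorem to all non-PCF polynomials, it would suffice to prove Proposition \ref{prop:small} without the hypotheses at $v$.
\end{remark}

\end{document}
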